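# Learning Sigmoid Networks of Any Constant Depth in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel and Klivans showed that one layer of sigmoids feeding into a monotone Lipschitz activation is learnable in polynomial time under every distribution on the unit ball. We extend this to any constant number of norm-bounded sigmoid layers of arbitrary width. The previous bounds for this class were quasi-polynomial. Our exponent is optimal among statistical query algorithms up to an absolute constant. It has a threshold at weight norm 4, below which one polynomial suffices for all depths. The same method learns constant-depth ReLU networks of arbitrary width in time $n\cdot2^{\tilde O(1/\epsilon)}$.

## 1. Setting and results

Examples $(x,y)$ come from an arbitrary distribution with $x\in\mathbb R^n$, $\|x\|_2\le1$ and $y\in[0,1]$. For random variables, $\|\cdot\|$ is the $L^2$ norm. Fix $B,L\ge1$ and $\epsilon,\delta\in(0,1/2]$, and put
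$$K=BL/\epsilon .$$
The letter $C$ denotes absolute constants. Running time counts real arithmetic operations and Gaussian draws.

A network has $D$ hidden layers, with arbitrary finite widths and arbitrary biases $\theta$. Its norm bounds are $W_1,\dots,W_D>0$.

- A unit in layer 1 computes $\sigma(a\cdot x+\theta)$, where $\|a\|_2\le W_1$.
- A unit in layer $l\ge2$ computes $\sigma(w\cdot H+\theta)$, where $H$ is the output of layer $l-1$ and $\|w\|_1\le W_l$.
- The output is $f=b_0+b\cdot H$, where $H$ is the output of layer $D$.

In a **sigmoid network**, $\sigma(t)=1/(1+e^{-t})$ and $|b_0|+\|b\|_1\le B$. In a **Lipschitz network**, each unit has its own unknown 1-Lipschitz activation, such as ReLU, and $|f(0)|+\|b\|_1W_1\cdots W_D\le B$.

An algorithm **learns** a class $\mathcal F$ if, with probability at least $1-\delta$, it outputs a hypothesis $h$ with both of the following properties.

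- **(P)** If $\mathbb E[y\mid x]=u(f(x))$ for some $f\in\mathcal F$ and some unknown nondecreasing $L$-Lipschitz $u:\mathbb R\to[0,1]$, then $\|h-u\circ f\|\le\epsilon$.
- **(A)** For arbitrary labels, $\|y-h\|\le\inf_{f\in\mathcal F}\|y-f\|+\epsilon$.

The target in (P) has $D+1$ nonlinear layers. As in earlier work, $h$ need not belong to $\mathcal F$.

### Previous results

Goel and Klivans [1, Theorem 4] obtain (P) in polynomial time for sigmoid networks with $D=1$, $W_1=1$ and known $u$. Guarantee (A) for one sigmoid layer is due to Goel, Kanade, Klivans and Thaler [2].

For deeper sigmoid networks with constant norms, the best bound I know is $\mathrm{poly}(n)\,2^{O(\log^D(1/\epsilon))}$; see [2] and Chandrasekaran, Klivans, Lee and Stavropoulos [3, Table 1]. Zhang, Lee and Jordan [4] obtain polynomial time at constant depth for entire activations such as erf. Their power-series criterion fails for the logistic sigmoid unless the weights are small, and their general sigmoid bound is quasi-polynomial.

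For constant depth and norms, [2] learns ReLU networks in time $\mathrm{poly}(n)\,2^{O(1/\epsilon^D)}$. For Lipschitz networks with first-layer width $k$, [3] gives $\mathrm{poly}(n)\,2^{\tilde O(k^{3/2}/\epsilon)}$.

### New results

Define
$$\Lambda_l=\frac{2W_1\cdots W_l}{4^l},\qquad \Lambda=\Big(\sum_{l=1}^D\Lambda_l^2\Big)^{1/2}.$$

**Theorem 1.** Sigmoid networks can be learned from $K^{C(1+\Lambda)}\log(1/\delta)$ examples in time $nK^{C(1+\Lambda)}\log^2(1/\delta)$.

The main theorem of [1], for $k$ hidden units, is the case $D=1$, $W_1=1$, $B=\sqrt k$.

A statistical query (SQ) of tolerance $\tau\le1$ returns $\mathbb E\psi(x,y)$ to within $\tau$, for a chosen $\psi$ with $|\psi|\le1$. An algorithm making at most $q\ge1$ such queries has **cost** $q/\tau^2$. For constant $\delta$, our algorithm is an SQ algorithm of cost $K^{C(1+\Lambda)}$.

**Theorem 2.** Fix $D$ and $W_1,\dots,W_D$. Let $\epsilon\le1/8$ and let $K$ be sufficiently large. Every SQ algorithm achieving (P) for sigmoid networks has cost at least $K^{\Lambda/8}$. This holds with known $u$, dimension $n=O(\Lambda\log K)$ and width $O(n^3)$.

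Thus the optimal SQ exponent is $\Theta(\Lambda)$ whenever $W_1\ge1$. If every $W_l$ equals a fixed $W$, it depends on the depth as follows.

| Norm bound | Optimal SQ exponent |
|---|---|
| $W<4$ | $\Theta(1)$ |
| $W=4$ | $\Theta(\sqrt D)$ |
| $W>4$ | $\Theta((W/4)^D)$ |

**Theorem 3.** Lipschitz networks can be learned in time
$$n\exp\!\big(K(C\log(DK))^D\big)\log^2(1/\delta).$$
For $\epsilon\le1/8$ and large $K$, every SQ algorithm achieving (P) for this class has cost $2^{\Omega(K)}$.

The lower bounds concern SQ algorithms only. The one in Theorem 3 uses a cosine activation, and I do not claim it for ReLU.

### Method and credit

Approximating each layer separately multiplies the degrees, which produces the exponents $\log^D(1/\epsilon)$ and $\epsilon^{-D}$. We instead represent each unit exactly by a power series in an auxiliary variable. We compose these series and truncate only once.

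This construction is inspired by the lossless composition of quantum transducers [5]. An averaging device like the one in Lemma 2 appears for transducers in [6]. Proposition 6 parallels quantum estimators for nested expectations [7]. Lemma 7 is a multilinear form of the Gaussian proof of the little Grothendieck inequality. The algorithm combines random features [8] with the calibration approach to unknown activations [9]. The lower bound uses the parity argument of [10] and, as in [11], alternating sums of shifted units.

## 2. Lifts

Let $Q=[-1,1]^k$ and let $\mathbb H$ be the open upper half-plane. For $0<r\le1/4$, put
$$\Omega_r=\{|z|<1\}\cup\{|z-1|<r\}.$$

**Definition.** An *$(r,\eta)$-lift* of $g:Q\to\mathbb R$ is a function $F:Q\times\Omega_r\to\mathbb C$, holomorphic in $z$, such that:

- **(L1)** $F(s,1)=g(s)$, and $|F(s,z)-g(s)|\le\eta$ for $|z-1|<r$.
- **(L2)** $F(s,z)\in\mathbb H$ for $|z|<1$.
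- **(L3)** In the expansion $F(s,z)=\sum_jF_j(s)z^j$ at zero, $F_j$ is a complex polynomial of degree at most $j$.

Write $g\in\mathcal P(r,\eta)$ if both $g$ and $-g$ have $(r,\eta)$-lifts. We call these lifts $F^+$ and $F^-$.

**Lemma 1.**

(a) Every coordinate $s_j$ belongs to $\mathcal P(r,3r)$.

(b) If $g_j\in\mathcal P(r,\eta)$, $V>0$ and $\|w\|_1\le V$, then $\theta+\sum_jw_jg_j\in\mathcal P(r,V\eta)$ for every real $\theta$.

(c) Let $g\in\mathcal P(r,\eta)$ take values in $I\subseteq\mathbb R$, and let $\varphi:I\to\mathbb R$. Suppose $P$ is holomorphic on a neighborhood of
$$\mathbb H^2\cup\{(t+\alpha,-t+\beta):t\in I,\ |\alpha|,|\beta|\le\eta\}$$
and maps $\mathbb H^2$ into $\mathbb H$. Suppose also that, for these $t,\alpha,\beta$,
$$P(t,-t)=\varphi(t),\qquad |P(t+\alpha,-t+\beta)-\varphi(t)|\le\eta' .$$
Then $P(F^+,F^-)$ is an $(r,\eta')$-lift of $\varphi\circ g$.

*Proof.* (a) Take
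$$F^\pm=\pm\big(1-(1-z)^2\big)s_j+2i(1-z).$$
For $|z-1|<r$ this differs from $\pm s_j$ by at most $r^2+2r\le3r$. Its imaginary part is at least $2\operatorname{Re}(1-z)-|1-z|^2=1-|z|^2$. Its constant coefficient is $2i$ and its other coefficients are affine in $s$.

(b) Write $w=w^+-w^-$, where $w^\pm$ are nonnegative and their entries together sum to exactly $V$. Take $F^\pm=\pm\theta+\sum_j(w_j^+F_j^\pm+w_j^-F_j^\mp)$, where here $F_j^\pm$ are the lifts of $\pm g_j$.

(c) Holomorphy, (L1) and (L2) follow directly. The point $(F_0^+,F_0^-)\in\mathbb H^2$ does not depend on $s$. Expand $P$ at this point. The coefficient of $z^j$ in $P(F^+,F^-)$ is then a fixed linear combination of products $F^\pm_{j_1}\cdots F^\pm_{j_p}$ with $j_1+\dots+j_p=j$. This proves (L3). ∎

**Lemma 2 (truncation).** Suppose $g$ has an $(r,\eta)$-lift. For every integer $m\ge1$ there is a real polynomial $p$ of degree at most $Cm/r$ with $|p-g|\le\eta2^{-m}$ on $Q$.

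*Proof.* Put $N=\lceil11/r\rceil$ and $\varrho=1-1/N$. Let $\Gamma$ be the positively oriented boundary of
$$\{|z|\le\varrho\}\cup\{|z-1|\le10/N\}\subset\Omega_r .$$
On $\Gamma$ we have $\varrho\le|z|\le2$ and $\nu:=N|z-1|\ge10$. Fix $s$ and let $G(z)=F(s,z)-g(s)$.

We first show that $|G|\le5\eta\nu^2$ on $\Gamma$. On the small arc this follows from (L1). For $z$ on the large arc, let $\lambda=|z-\varrho|/|1-\varrho z|$. The function $G$ maps the unit disc into $\mathbb H$, so the Schwarz–Pick lemma gives
$$|G(z)-G(\varrho)|\le\lambda\,|G(z)-\overline{G(\varrho)}| .$$
Also $|G(\varrho)|\le\eta$ by (L1). Therefore
$$|G(z)|\le\eta\frac{1+\lambda}{1-\lambda}\le\frac{4\eta}{1-\lambda^2}
=\frac{4\eta|1-\varrho z|^2}{(1-\varrho^2)^2}\le4\eta(\nu+1)^2\le5\eta\nu^2 .$$

Let $S_j=F_0+\dots+F_j$. Since $G(1)=0$, the residue theorem gives
$$S_j(s)-g(s)=\frac1{2\pi i}\oint_\Gamma\frac{G(z)}{z^{j+1}(1-z)}\,dz .$$
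Let $J$ be a sum of $M\ge3$ independent uniform elements of $\{0,\dots,N-1\}$. Then $\mathbb ES_J$ is a polynomial of degree at most $MN$. On $\Gamma$ we have $|z|^{1-N}\le e$, so
$$|\mathbb Ez^{-J}|=\left|\frac{z-z^{1-N}}{N(z-1)}\right|^M\le(5/\nu)^M\le1000\cdot2^{-M}\nu^{-3}.$$
Consequently
$$|\mathbb ES_J(s)-g(s)|\le C\eta2^{-M}\oint_\Gamma N\nu^{-2}\,|dz| .$$

The last integral is at most an absolute constant. Indeed, the small arc has length at most $20\pi/N$. On the large arc, $z=\varrho e^{i\phi}$ with $|\phi|\le\pi$, and $\nu^2\ge1+N^2\phi^2/4$. Take $M=m+O(1)$ and $p=\operatorname{Re}\mathbb ES_J$. ∎

Every network can be written as $f(x)=g(Ax)$, where the rows of $A$ are the first-layer weight vectors divided by $W_1$. These rows have norm at most one, so $Ax\in Q$. The function $g$ is the same network, with the $j$th first-layer unit reading $W_1s_j+\theta_j$. For both network classes, $|g|\le B$ on all of $Q$. We now approximate $g$ on $Q$.

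## 3. The degree of a sigmoid network

The next lemma loses no constant factor as $\eta\to0$. This is what identifies the threshold exactly.

**Lemma 3.** If $g\in\mathcal P(r,\eta)$ and $\eta<\pi/4$, then $\tanh g\in\mathcal P(r,\tfrac12\tan2\eta)$.

*Proof.* Let $c_j=\pi(j+\frac12)$ and
$$P(a,b)=\sum_{j\ge0}\frac{2a}{c_j^2-ab}.$$
This function is holomorphic wherever no denominator vanishes. The partial fraction expansion of $\tanh$ gives $P(t,-t)=\tanh t$. For $a,b\in\mathbb H$, each term equals $-2/(b-c_j^2/a)$ and so lies in $\mathbb H$.

Now take $a=t+\alpha$ and $b=-t+\beta$, with $t$ real and $|\alpha|,|\beta|\le\eta$. Put $c=c_j$ and $R=c^2+t^2$. Then
$$\frac a{c^2-ab}-\frac tR=\frac{\alpha c^2+\beta t^2+t\alpha\beta}{R\,(c^2-ab)},$$
and
$$|c^2-ab|\ge E:=R-2|t|\eta-\eta^2\ge c^2-2\eta^2>0 .$$
The difference therefore has modulus at most $\eta(1+|t|\eta/R)/E$. Since $E\le R$,
$$\frac E{1+|t|\eta/R}\ge E-|t|\eta=c^2+t^2-3|t|\eta-\eta^2\ge c^2-4\eta^2>0 .$$
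Summing over $j$ gives
$$|P(a,b)-\tanh t|\le\sum_{j\ge0}\frac{2\eta}{c_j^2-4\eta^2}=\tfrac12\tan2\eta .$$
Apply Lemma 1(c) to $g$ and to $-g$. ∎

We have $2\sigma(t)-1=\tanh(t/2)$. Replacing each unit's output $H$ by $2H-1$ therefore gives a tanh network with norm bounds
$$V_1=W_1/2,\qquad V_l=W_l/4\quad(l\ge2).$$
Note that $\Lambda_l=V_1\cdots V_l$, and set $\Lambda_0=1$. Both the upper and the lower bound are governed by the recursion
$$\gamma_l=\tan(V_l\gamma_{l-1}),\qquad\gamma_0>0 .$$

The function $\csc^2\theta-\theta^{-2}=\sum_{j\ne0}(\theta-j\pi)^{-2}$ is positive, even and convex on $(-\pi,\pi)$. Comparing with its value at $\pi/2$ gives
$$\theta^{-2}-1\le\cot^2\theta\le\theta^{-2}-4/\pi^2\qquad(0<\theta\le\pi/2).$$
Substitute $\theta=V_j\gamma_{j-1}$, multiply by $\Lambda_j^2$, and sum over $j$. This yields
$$\frac1{\gamma_0^2}-\sum_{j=1}^l\Lambda_j^2\ \le\ \frac{\Lambda_l^2}{\gamma_l^2}\ \le\ \frac1{\gamma_0^2}-\frac4{\pi^2}\sum_{j=1}^l\Lambda_j^2, \tag{1}$$
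provided $V_j\gamma_{j-1}<\pi/2$ for $j\le l$. We may also allow $V_l\gamma_{l-1}=\pi/2$, reading $1/\gamma_l=0$.

**Proposition 4.** For a sigmoid network and $0<\xi\le1/2$, there is a polynomial of degree at most $C(1+\Lambda)\log(1/\xi)$ within $B\xi$ of $g$ on $Q$.

*Proof.* Take $\gamma_0=6r=1/(1+2\Lambda)$. We claim that $\gamma_l\le\Lambda_l/\Lambda$ for all $l\le D$. This holds for $l=0$. If it holds below $l$, then $V_j\gamma_{j-1}\le\Lambda_j/\Lambda\le1$ for $1\le j\le l$. So (1) applies and gives $\Lambda_l^2/\gamma_l^2\ge3\Lambda^2$, which proves the claim.

The coordinates lie in $\mathcal P(r,\gamma_0/2)$. By Lemmas 1(b) and 3 and induction, the tanh units of layer $l$ lie in $\mathcal P(r,\gamma_l/2)$. Since $\gamma_D\le1$, we get $g\in\mathcal P(r,B)$. Apply Lemma 2. ∎

## 4. The degree of a Lipschitz network

**Lemma 5.** Let $g\in\mathcal P(r,\eta)$ take values in $I\subseteq\mathbb R$. Let $\mu$ be a finite complex measure on $\mathbb C$ whose support is compact and at distance at least $2\eta$ from $I$. Suppose that $\kappa>0$ and, for $t\in I$,
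$$\varphi(t)=\operatorname{Re}\int\frac{d\mu(\zeta)}{t-\zeta},\qquad\int\frac{d|\mu|(\zeta)}{|t-\zeta|^2}\le\kappa .$$
Then $\varphi\circ g\in\mathcal P(r,2\kappa\eta)$.

*Proof.* The case $\mu=0$ follows from Lemma 1(b). Otherwise write $d\mu=\omega\,d|\mu|$ with $|\omega|=1$. Choose a measurable unit vector $v(\zeta)\in\mathbb R^2$ with $(v_1+iv_2)^2=-\bar\omega$. Define
$$M_\zeta(a,b)=\begin{pmatrix}a-\operatorname{Re}\zeta&\operatorname{Im}\zeta\\ \operatorname{Im}\zeta&b+\operatorname{Re}\zeta\end{pmatrix},\qquad
P(a,b)=-\int v^{T}M_\zeta(a,b)^{-1}v\;d|\mu| .$$

On $\mathbb H^2$ the matrix $\operatorname{Im}M_\zeta$ is positive definite, and $\|M_\zeta^{-1}\|_{\rm op}\le1/\min(\operatorname{Im}a,\operatorname{Im}b)$. With $w=M_\zeta^{-1}v$,
$$\operatorname{Im}(-v^TM_\zeta^{-1}v)=w^*(\operatorname{Im}M_\zeta)w>0 .$$
So $P$ maps $\mathbb H^2$ holomorphically into $\mathbb H$.

The real symmetric matrix $M_\zeta(t,-t)$ squares to $|t-\zeta|^2$ times the identity. Hence
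$$-v^TM_\zeta(t,-t)^{-1}v=\frac{(t-\operatorname{Re}\zeta)\operatorname{Re}\omega-\operatorname{Im}\zeta\operatorname{Im}\omega}{|t-\zeta|^2}=\operatorname{Re}\frac\omega{t-\zeta},$$
and $P(t,-t)=\varphi(t)$.

By the Neumann series, $P$ is holomorphic at $(t+\alpha,-t+\beta)$ when $|\alpha|,|\beta|<2\eta$. When $|\alpha|,|\beta|\le\eta$, the same series shows that the inverse matrix changes by at most $2\eta/|t-\zeta|^2$ in operator norm. Apply Lemma 1(c), first for $\mu$ and then for $-\mu$. ∎

**Proposition 6.** For a Lipschitz network and $0<\xi\le1/2$, there is a polynomial of degree at most $\xi^{-1}(C\log(D/\xi))^D$ within $B\xi$ of $g$ on $Q$.

*Proof.* Subtract from each unit in layer $l$ its value at zero, and divide by $W_1\cdots W_l$. Now all hidden norm bounds are one, and each activation $\psi$ is 1-Lipschitz with $\psi(0)=0$. All preactivations lie in $[-1,1]$, and the output weights have $\ell_1$ norm at most $B$.

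Modify $\psi$ outside $[-2,2]$ so that it is 1-Lipschitz, bounded by 2, and supported in $[-4,4]$. Set $\Psi(a+ib)=\psi(a)\max(0,1-|b|)$. This function is Lipschitz and compactly supported, with $|\bar\partial\Psi|\le2$ almost everywhere. The Cauchy–Pompeiu formula gives
$$\psi(t)=\frac1\pi\iint\frac{\bar\partial\Psi(\zeta)}{t-\zeta}\,d\mathrm{Area}(\zeta).$$

For $0<\Delta<1/4$, let $\mu$ be the measure $\pi^{-1}\bar\partial\Psi\,d\mathrm{Area}$ restricted to $|\operatorname{Im}\zeta|\ge\Delta$. Define $\varphi$ as in Lemma 5. For $|t|\le2$,
$$|\varphi(t)-\psi(t)|\le\frac2\pi\int_{-\Delta}^{\Delta}\int_{-6}^6\frac{da\,db}{\sqrt{a^2+b^2}}\le C\Delta\log(1/\Delta).$$
For all real $t$,
$$\int\frac{d|\mu|}{|t-\zeta|^2}\le\frac4\pi\int_\Delta^1\frac\pi b\,db=4\ln(1/\Delta)=:\kappa .$$

Take $\Delta=c\,\xi/(D\log(D/\xi))$ for a small absolute constant $c$. Then $|\varphi-\psi|\le\xi/(2D)$ on $[-2,2]$ and $\kappa\Delta\le\xi$. Replace every activation by its $\varphi$. By induction, the units of layer $l$ change by at most $l\xi/(2D)$ and all preactivations stay in $[-2,2]$. The new output $\tilde g$ is thus within $B\xi/2$ of $g$.

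Put $r=\Delta/(6(2\kappa)^{D-1})$. By Lemmas 1 and 5, the new preactivations in layer $l$ lie in $\mathcal P(r,3r(2\kappa)^{l-1})$. The second parameter never exceeds $\Delta/2$, as Lemma 5 requires. The units of layer $D$ lie in $\mathcal P(r,\kappa\Delta)$, so $\tilde g\in\mathcal P(r,B\xi)$.

Lemma 2 with $m=1$ approximates $\tilde g$ to within $B\xi/2$. The degree is at most $C/r$, which is within the stated bound. ∎

## 5. From degree to an algorithm

Regression over all monomials of degree $d$ would cost $n^d$. Boundedness on the whole cube lets us reduce this to $n\,2^{O(d)}$.

Map $x$ to the unit vector $\bar x=(1,x,\sqrt{1-\|x\|_2^2})/\sqrt2$. For independent standard Gaussian vectors $Z=(Z_1,\dots,Z_d)$ in $\mathbb R^{n+2}$, define the feature
$$\phi_Z(x)=\prod_{j=1}^d\operatorname{sgn}(Z_j\cdot\bar x).$$

**Lemma 7.** Let $p$ have degree at most $d$, where $d\ge1$, and satisfy $|p|\le1$ on $Q$. Let the rows of $A$ have norm at most one. There is a function $\alpha$ with $\mathbb E\alpha(Z)^2\le C^{2d}$ such that $p(Ax)=\mathbb E[\alpha(Z)\phi_Z(x)]$ on the unit ball.

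*Proof.* The homogeneous parts $p_j(s)$ are the coefficients of the polynomial $t\mapsto p(ts)$. For $s\in Q$ this polynomial is bounded by one on $[-1,1]$, so expanding it in Chebyshev polynomials gives $|p_j(s)|\le C^d$. Hence the form $\sum_js_0^{d-j}p_j(s)$ is bounded by $C^d$ on $[-1,1]^{k+1}$. Polarization costs a factor of at most $d^d/d!\le e^d$. So the associated symmetric $d$-linear form $T$ is bounded by $C^d$ when all its arguments lie in that cube.

Let $\bar A$ have rows $\bar a_0=(1,0,0)$ and $\bar a_i=(0,A_i,0)$, so that $\sqrt2\,\bar A\bar x=(1,Ax)$. Put
$$U(v_1,\dots,v_d)=T(\bar Av_1,\dots,\bar Av_d),\qquad Y(z)_i=\|\bar a_i\|_2\operatorname{sgn}(\bar a_i\cdot z).$$
For every unit vector $a$,
$$\mathbb E[Z_1\operatorname{sgn}(a\cdot Z_1)]=\sqrt{2/\pi}\;a. \tag{2}$$
By (2) and multilinearity,
$$U(e_{i_1},\dots,e_{i_d})=(\pi/2)^{d/2}\,\mathbb E\Big[T\big(Y(Z_1),\dots,Y(Z_d)\big)\prod_j(Z_j)_{i_j}\Big].$$

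The products $\prod_j(Z_j)_{i_j}$ are orthonormal, and $Y$ takes values in the cube. By Bessel's inequality, the squared coefficients of $U$ sum to at most $C^{2d}$. This sum equals $\mathbb EU(Z)^2$. Using (2) again,
$$\mathbb E[U(Z)\phi_Z(x)]=(2/\pi)^{d/2}U(\bar x,\dots,\bar x)=\pi^{-d/2}p(Ax).$$
Take $\alpha=\pi^{d/2}U$. ∎

**Proposition 8.** Suppose every $f\in\mathcal F$ has the form $g(Ax)$, where the rows of $A$ have norm at most one and $|g|\le B$ on $Q$. Suppose $g$ is within $\epsilon/(8L)$ on $Q$ of a polynomial $p$ of degree at most $d$, where $d\ge1$. Then $\mathcal F$ can be learned from $(2^dK)^C\log(1/\delta)$ examples in time $n(2^dK)^C\log^2(1/\delta)$. For constant $\delta$, the SQ cost is $(2^dK)^C$.

*Proof.* **Features.** Fix $f$. Since $|p|\le2B$, Lemma 7 represents $p(Ax)$ with $\mathbb E\alpha^2\le R^2$, where $R=2BC^d\ge2B$. Draw a batch of $M=\lceil256R^2L^2/\epsilon^2\rceil$ features, and consider
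$$\tilde f=\frac1M\sum_{i=1}^M\alpha(Z^{(i)})\,\phi_{Z^{(i)}} .$$
The expectation of $\|\tilde f-p(Ax)\|^2$ is at most $R^2/M$. The expected $\ell_1$ norm of the coefficients of $\tilde f$ is at most $R$. By Markov's inequality, with probability at least $1/2$,
$$\|f-\tilde f\|\le\frac\epsilon{4L}\quad\text{and the coefficients have $\ell_1$ norm at most }4R. \tag{3}$$
The algorithm draws $\lceil\log_2(4/\delta)\rceil$ batches. For any fixed $f$, some batch satisfies (3) except with probability $\delta/4$. We use this for two functions $f$, one for (P) and one for (A). The algorithm never needs to know $\alpha$.

**Algorithm.** Let $1/\tau=\lceil200RL/\epsilon^2\rceil$. Start with $h=0$ and repeat the following steps.

1. Take as *tests* all the drawn features and the indicators $\mathbf 1[h\ge j\tau]$ for $0\le j\le1/\tau$.
2. For each test $\phi$, estimate $\mathbb E[(y-h)\phi]$ to within $\tau$.
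3. If every estimate has absolute value below $2\tau$, output $h$. Otherwise pick a test violating this and replace $h$ by $h\pm\tau\phi$, with the sign of the estimate, clipped to $[0,1]$.

Each update lowers $\mathbb E(y-h)^2$ by at least $2\tau^2-\tau^2=\tau^2$. So there are at most $\tau^{-2}$ updates. By Hoeffding's inequality, $(2^dK)^C\log(1/\delta)$ fresh examples per round make all estimates accurate except with probability $\delta/2$. We evaluate $h$ by replaying its updates. This gives the stated resource bounds.

**Analysis.** At termination, every test satisfies $|\mathbb E[(y-h)\phi]|\le3\tau$. The values of $h$ are multiples of $\tau$. Thus, for any nondecreasing $v:[0,1]\to[-R,R]$, the function $v(h)$ is a combination of the indicator tests with $\ell_1$ norm at most $3R$. Together with (3), this gives
$$\mathbb E\big[(y-h)(\tilde f-v(h))\big]\le21R\tau\le\frac{\epsilon^2}{8L}. \tag{4}$$

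For (P), modify $u$ outside $[-B,B]$ so that it maps $[-B-1,B+1]$ onto $[0,1]$ and remains nondecreasing and $L$-Lipschitz. Let $v(t)$ be the least preimage of $t$ in that interval. Put $c=u\circ f=\mathbb E[y\mid x]$. Since $h=u(v(h))$, we have pointwise
$$(c-h)^2\le L(c-h)(f-v(h)).$$
Take expectations and use (3), (4) and Cauchy–Schwarz:
$$\|c-h\|^2\le\frac{\epsilon^2}8+\frac\epsilon4\|c-h\| .$$
Hence $\|c-h\|\le\epsilon/2$.

For (A), choose $f$ within $\epsilon/4$ of the infimum, and take $v(t)=t$ in (4). Then
$$\|y-h\|^2\le\|y-\tilde f\|^2+2\,\mathbb E[(y-h)(\tilde f-h)]\le\|y-\tilde f\|^2+\epsilon^2/4 .$$
By (3), $\|y-h\|\le\|y-f\|+3\epsilon/4$. ∎

**Proof of Theorem 1 and of the upper bound in Theorem 3.** Apply Proposition 4 or Proposition 6 with $\xi=1/(8K)$, and then Proposition 8. ∎

**Other smooth activations.** Fix any real-analytic activation, such as softplus or GELU. Also fix the depth and bounds on the hidden weights and biases. All preactivations then lie in a fixed compact interval $I$. Cauchy's formula on a contour around $I$ supplies the measure in Lemma 5, so $g\in\mathcal P(r,B)$ for a constant $r>0$. Since $|g|=O(B)$, Lemma 2 and Proposition 8 give learning time $nK^{O(1)}\log^2(1/\delta)$.

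## 6. Lower bounds

Let $m\ge2$ and let $x$ be uniform on $\{\pm m^{-1/2}\}^m$. For $S\subseteq[m]$, define
$$t_S(x)=\frac{|\{i\in S:x_i<0\}|}m=\frac{|S|}{2m}-\frac1{2\sqrt m}\sum_{i\in S}x_i,\qquad\chi_S=(-1)^{mt_S}.$$
The linear part of $t_S$ has norm at most $1/2$, and the parities $\chi_S$ are orthonormal. Throughout this section, $u(t)$ is $\frac12+Lt$ clipped to $[0,1]$.

**Lemma 9.** Let $\epsilon\le1/8$. Suppose that for every $S$ the class contains a function $f_S$ with $|Lf_S-2\epsilon\chi_S|\le\epsilon2^{-m}$ on the support of $x$. Then achieving (P) requires SQ cost at least $2^m/10$.

*Proof.* Use labels $y\in\{0,1\}$ with conditional mean $c_S=u(f_S)=\frac12+Lf_S$. We may assume $\tau\ge2^{-m}$, since otherwise the cost is already large enough.

For a query $\psi$, put $\psi'(x)=\psi(x,1)-\psi(x,0)$. The expectation of $\psi$ under $c_S$ differs from its expectation under independent fair labels by at most
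$$2\epsilon\,|\mathbb E[\psi'\chi_S]|+2\epsilon2^{-m}.$$
By Parseval's identity, this exceeds $\tau$ for at most $4/\tau^2$ sets $S$.

Let the oracle return the fair-label expectation whenever that is a valid answer. Fix the algorithm's randomness. For all but $4q/\tau^2$ sets $S$, the algorithm then outputs the same hypothesis. Distinct functions $c_S$ are at distance at least $2\sqrt2\,\epsilon-\epsilon/2>2\epsilon$, so this hypothesis succeeds for at most one $S$. Success probability $1/2$ therefore requires $4q/\tau^2+1\ge2^{m-1}$, which implies the claim. ∎

**Proof of the lower bound in Theorem 3.** For $K\ge10$, take $m=\lfloor K/5\rfloor$ and $f_S=(2\epsilon/L)\cos(\pi mt_S)$. This is one unit with activation $\cos(\pi mt)/(\pi m)$, followed by identity layers. It belongs to the class because $(\pi m+2)\epsilon/L\le B$. Apply Lemma 9. ∎

For sigmoids we use the chain
$$G_0(t)=t,\qquad G_l=\tanh(V_lG_{l-1}),\qquad G=G_D .$$
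If $t(x)$ is affine with linear part of norm at most one, then $(1+G(t(x)))/2$ is an admissible sigmoid unit in layer $D$. Define
$$E_m(t)=G\Big(t+\frac1{2m}\Big)-G\Big(t-\frac1{2m}\Big),\qquad \Sigma_m=\sum_{j\in\mathbb Z}(-1)^jE_m(j/m).$$
From now on, implied constants may depend on $W_1,\dots,W_D$.

**Lemma 10.** For real $t$, $E_m(t)=O(e^{-2V_1|t|})$ uniformly in $m$. For all large $m$, $|\Sigma_m|\ge e^{-\pi^2m/(2\Lambda)}$.

*Proof.* Write $\gamma_l(b)$ for the tangent recursion started at $\gamma_0=b$. Solving it backwards with $\arctan$, we find $\rho>0$ such that
$$V_D\gamma_{D-1}(\rho)=\pi/2,\qquad V_l\gamma_{l-1}(\rho)<\pi/2\quad(l<D).$$
The upper inequality in (1) gives $\rho\le\pi/(2\Lambda)$. Choose $\rho'>\rho$ so close to $\rho$ that the strict inequalities persist and $V_D\gamma_{D-1}(\rho')<\pi$.

Consider the strip $|\operatorname{Im}t|\le\rho'$. We have
$$\tanh(a+ib)=\frac{\sinh2a+i\sin2b}{\cosh2a+\cos2b}.$$
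For $|b|<\pi/2$, the real part has the sign of $a$, and the imaginary part has modulus at most $\tan|b|$. By induction, for $l<D$:

- $G_l$ is holomorphic on the strip, with $|\operatorname{Im}G_l|\le\gamma_l(\rho')$;
- $\operatorname{Re}G_l(t)$ has the sign of $\operatorname{Re}t$;
- $G_l(ib)=i\gamma_l(b)$ for $0\le b\le\rho'$.

The poles of $\tanh$ are purely imaginary, so the only poles of $G$ in the strip are $\pm i\rho$. They are simple because $\gamma_{D-1}'(\rho)>0$. They have the same residue $R\ne0$ because $G$ is odd.

As $\operatorname{Re}t\to\pm\infty$, we have $G_1(t)=\pm1+O(e^{-2V_1|\operatorname{Re}t|})$. The composition of the remaining layers is holomorphic near $\pm1$. Hence $E_m(t)=O(e^{-2V_1|\operatorname{Re}t|})$, uniformly in $m$, on the real axis, on the boundary of the strip, and far out in the strip.

Integrate $\pi mE_m(t)/\sin(\pi mt)$ around rectangles exhausting the strip, with vertical sides at odd multiples of $1/(2m)$. The vertical contributions tend to zero, and the horizontal ones are $O(me^{-\pi m\rho'})$. The residues on the real axis sum to $\Sigma_m$. Each of the four poles $\pm i\rho\pm1/(2m)$ has residue $-\pi mR/\cosh(\pi m\rho)$. Therefore
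$$\Sigma_m=\frac{4\pi mR}{\cosh(\pi m\rho)}+O(me^{-\pi m\rho'}).$$
For large $m$ this gives $|\Sigma_m|\ge e^{-\pi m\rho}\ge e^{-\pi^2m/(2\Lambda)}$. ∎

**Proof of Theorem 2.** Take $m=\lfloor(\Lambda/5)\ln K\rfloor$. For large $K$, Lemma 10 gives $|\Sigma_m|\ge K^{-\pi^2/10}\ge K^{-0.99}$. Define
$$f_S(x)=\frac{2\epsilon}{L\Sigma_m}\sum_{|j|\le m^3}(-1)^jE_m\big(t_S(x)-j/m\big).$$
Each $E_m$ term is twice a difference of two units in layer $D$. So $f_S$ has width $O(m^3)$, and the $\ell_1$ norm of its output weights is at most
$$\frac{8\epsilon(2m^3+1)}{L|\Sigma_m|}\le8(2m^3+1)K^{-0.01}B\le B$$
for large $K$.

Since $mt_S$ is an integer, the sum over all $j\in\mathbb Z$ equals $\Sigma_m\chi_S$. By Lemma 10, the omitted terms total $e^{-\Omega(m^2)}$, while $|\Sigma_m|\ge e^{-O(m)}$. Hence $|Lf_S-2\epsilon\chi_S|\le\epsilon2^{-m}$ for large $K$.

Lemma 9 gives cost at least $2^m/10\ge K^{\Lambda(\ln2)/5}/20$. This exceeds $K^{\Lambda/8}$ for large $K$. ∎

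**Euclidean bounds on the later layers do not suffice.** Apply Theorem 2 with $D=2$, $W_1=B=L=1$ and an integer $W_2=W$. Replace each first-layer unit by $W^2$ copies, each with outgoing weight $1/W$. Every weight vector now has Euclidean norm at most one, and the dimension and width remain polylogarithmic in $1/\epsilon$. The SQ cost is still at least $(1/\epsilon)^{W/64}$ for small $\epsilon$. Since $W$ is arbitrary, no SQ algorithm learns two sigmoid layers with unit Euclidean weight bounds at cost polynomial in the dimension, the width and $1/\epsilon$.
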